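\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\maF}{\mathcal F}
\newcommand{\maH}{\mathcal H}
\newcommand{\maI}{\mathcal I}
\newcommand{\maL}{\mathcal L}
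\newcommand{\maP}{\mathcal P}
\newcommand{\maQ}{\mathcal Q}
\newcommand{\maU}{\mathcal U}
\newcommand{\maV}{\mathcal V}
\newcommand{\tM}{\tilde M}
\newcommand{\tX}{\tilde X}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Signature defects and rho invariants on foliated bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benameur and Piazza on the foliated homotopy invariance of the signature rho invariant under the maximal Baum--Connes assumption. The invariant measure turns injectivity of the assembly map into an ordinary bordism between the base manifolds. The difference of the rho invariants is the signature defect of this bordism; we derive this from Sylvester's law of inertia. The homotopy equivalence closes up the de Rham complex of the bordism, so the defect comes from $K$-theory, and surjectivity makes it zero. The proof uses no determinants, no perturbed signature operators and no index theorem on manifolds with boundary.
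\end{abstract}

\tableofcontents

\section*{Introduction and main results}

Twisting by a flat unitary bundle multiplies the signature of a closed manifold by the rank. This fails on a manifold with boundary, and Atiyah, Patodi and Singer identified the defect with a spectral invariant of the boundary, the rho invariant. There is such an invariant in each of the following situations:
\begin{itemize}
\item flat bundles of finite rank over a closed odd dimensional manifold $M$ \cite{APS};
\item Galois coverings $\Gamma\to\tM\to M$ \cite{CG};
\item foliated bundles $V=\tM\times_\Gamma T$, where $T$ is a compact $\Gamma$-space with an invariant measure $\nu$ \cite{BP}.
\end{itemize}
In the last case the invariant $\rho^\nu(V,\maF)$ compares the eta invariant of the leaves with that of their monodromy covers.

Lens spaces show that rho invariants are not homotopy invariants in general. The situation is different in the absence of torsion. After work of Neumann and Mathai, homotopy invariance in the first two cases was proved by Weinberger \cite{Wei} and Chang \cite{Chang} under an $L$-theoretic assumption, and by Keswani \cite{Kes1,Kes2} under the maximal Baum--Connes assumption. The main theorem of Benameur and Piazza \cite[Section 8.2]{BP} treats the third case:
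\begin{itemize}
\item if $\Gamma$ is torsion-free, or more generally if its isotropy groups in $T$ are, and the Baum--Connes map for $C(T)\rtimes_{\max}\Gamma$ is bijective, then $\rho^\nu(V,\maF)$ is invariant under special foliated homotopy equivalences.
\end{itemize}
Their proof follows Keswani. It builds a loop of invertible operators out of a small time path, a large time path and the eta path, and then estimates determinants along these paths. For coverings there are other proofs. Piazza and Schick \cite{PS} perturb the signature operator to an invertible one, apply a $C^*$-algebraic Atiyah--Patodi--Singer theorem, and remove the perturbation by a limit argument. Higson and Roe \cite{HR3} and Benameur and Roy \cite{BR} use analytic structure groups. Two questions are suggested by these proofs:
\begin{enumerate}
\item Must the space $T$ be carried through the Baum--Douglas relations?
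\item Must the signature operator be made invertible, or placed in a loop of invertibles?
\end{enumerate}

\medskip\noindent
{\it We show that the answer to both questions is no, and obtain a short proof of the full theorem (Theorem \ref{main}).}

\medskip
The plan of combining a bordism with a signature defect is due to Weinberger \cite{Wei}; see also \cite{Chang}. The passage from injectivity to a rational bordism is taken from \cite{PS}. Closing up a bordism algebraically is a case of Ranicki's gluing of Poincar\'e pairs \cite{Ran}, and the resulting $K$-theory class is Mishchenko's signature in the form given in \cite{HR1}. The signature defect formula is known for flat bundles \cite{APS}, for coverings \cite{Ra,LS} and for smooth measured foliations \cite{An}. We need it for an arbitrary compact $T$, and we give a direct proof, which we have not found in the literature. It rests on Atiyah's observation \cite{At} that the two traces agree on operators supported near the diagonal, an observation also central to \cite{Kes2,BP,HR3}.

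We take for granted classical de Rham and Hodge theory, finite propagation speed, rational bordism theory and basic index theory on closed manifolds. We also quote the homotopy invariance of the signature index class (Theorem \ref{KM}), which is an input of \cite{BP} as well.

\medskip
The paper is arranged as follows. Section \ref{sec:fol} expresses $\rho^\nu(V,\maF)$ on the base manifold. Section \ref{sec:trace} writes it as a relative trace of the sign of $*d$ and proves a law of inertia for this trace. Section \ref{sec:alg} is algebraic: it shows that certain signature defects come from $K$-theory. Section \ref{sec:defect} proves the defect formula. Section \ref{sec:main} states the theorem and outlines its proof, and Section \ref{sec:proof} supplies the details.

\section{Foliated bundles and their rho invariants}\label{sec:fol}

\subsection{The crossed product and its traces}

Let the countable group $\Gamma$ act by homeomorphisms on a compact Hausdorff space $T$, preserving a Borel probability measure $\nu$. All group actions are written on the left, and $\Gamma(\theta)$ is the isotropy group of $\theta\in T$. Let $R$ be the $*$-algebra of finite sums $\sum f_\gamma\gamma$ with $f_\gamma\in C(T)$, and let $A=C(T)\rtimes_{\max}\Gamma$ be its maximal completion. The representations on $\ell^2(\Gamma)$ and $\ell^2(\Gamma\theta)$ give two tracial states on $A$:
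$$
\tau_\reg\Big(\sum f_\gamma\gamma\Big)=\int_T f_1\,d\nu,\qquad
\tau_\av\Big(\sum f_\gamma\gamma\Big)=\int_T\sum_{\gamma\in\Gamma(\theta)}f_\gamma(\theta)\,d\nu(\theta).
$$
Let $N$ be the von Neumann algebra generated by $A$ in the GNS representation of $\tau_\reg+\tau_\av$. Both states extend to normal traces on $N$, and their sum is faithful. We put
$$\tau:=\tau_\reg-\tau_\av .$$

\subsection{The rho invariant on the base}

A {\it manifold over $\Gamma$} is a compact oriented smooth manifold $X$, possibly disconnected or with boundary, together with a Galois $\Gamma$-covering $\tX$. Riemannian metrics are taken to be products near the boundary. Consider the flat bundle $\maV=\tX\times_\Gamma L^2(N)$ and the Hilbert space of forms
$$\maH_X=L^2\Omega(X;\maV)\oplus L^2\Omega(\pa X;\maV).$$
A bounded fundamental domain identifies $\maH_X$ with $\maH_0\otimes L^2(N)$, where $\maH_0$ is the corresponding space of scalar forms. All our bounded operators commute with the right action of $N$, so they lie in $\mathcal B(\maH_0)\,\overline\otimes\,N$. This algebra has the traces $\Tr_\reg=\tr\otimes\tau_\reg$ and $\Tr_\av=\tr\otimes\tau_\av$. Let $\maI$ be the ideal of operators that are trace class for both. We write $\Tr=\Tr_\reg-\Tr_\av$ on $\maI$, and
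$$P\equiv Q\quad\text{if}\quad P-Q\in\maI .$$

Let $Y$ be a closed Riemannian manifold over $\Gamma$ of dimension $2m-1$, with $m$ even. The operator $b=*d$ on $\maV$-valued $(m-1)$-forms is self-adjoint, and its kernel consists of the closed forms. With $\Delta$ the Laplacian, set
\begin{equation}\label{rho}
\rho(Y)=\lim_{s\downarrow0}\frac2{\sqrt\pi}\int_s^\infty\Tr\big(b\,e^{-t^2\Delta}\big)\,dt .
\end{equation}
The limit exists by Proposition \ref{rhoTR} below. It is additive under disjoint union and changes sign with the orientation.

Now let $M$ be a closed oriented manifold of odd dimension with fundamental group $\Gamma$. Let $(V,\maF)$ be the foliated bundle $\tM\times_\Gamma T$, with leaves $\tM/\Gamma(\theta)$. The invariant $\rho^\nu(V,\maF)$ is the measured eta invariant of the signature operators on the covers $\tM\times\{\theta\}$, minus that on the leaves. In dimension $4k-1$ it is given by \eqref{rho} with the measured traces. The notation, and hence the statement of the theorem, presupposes that this number is independent of the leafwise metric (the Cheeger--Gromov argument \cite{CG}, \cite[Section 6.2]{BP}). We may therefore use a metric pulled back from $M$.

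\begin{lemma}\label{base}
If $\dim M=4k-1$ then $\rho^\nu(V,\maF)=\rho(M)$. If $\dim M=4k+1$ then $\rho^\nu(V,\maF)=0$.
\end{lemma}

\begin{proof}
Let $k_t$ be the Schwartz kernel of $*d\,e^{-t^2\Delta}$ on $\tM$. The kernel on a leaf is the sum of the translates of $k_t$ over $\Gamma(\theta)$. The kernel with coefficients in $\maV$ is the sum of the translates over $\Gamma$, weighted by $\gamma\in N$. Both sums converge absolutely by Gaussian decay. For $\bullet=\reg$ or $\av$, the measured trace and the trace $\Tr_\bullet$ are therefore both equal to
$$\sum_{\gamma\in\Gamma}\tau_\bullet(\gamma)\int_\Phi\tr\big(k_t(x,\gamma x)\gamma\big)\,dx,$$
where $\Phi$ is a fundamental domain. In dimension $4k+1$ the signature operator is $i$ times a real operator. The kernels defining the eta invariants are then hermitian and purely imaginary, so their pointwise traces vanish.
\end{proof}

\subsection{Leafwise homotopies}\label{sub:special}

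Let $V'=\tM'\times_{\Gamma'}T'$ be a second foliated bundle. A {\it special homotopy equivalence} $V\to V'$ is induced by a continuous, fibrewise smooth map
$$h:\tM\times T\to\tM'\times T',\qquad h(x,\theta)=(h_\theta(x),k(\theta)),$$
which is equivariant for a homomorphism $\Gamma\to\Gamma'$. One requires a map of the same kind in the opposite direction, such that both composites are homotopic to the identity through equivariant homotopies preserving each fibre. As in \cite{BP}, all these maps respect the orientations.

Since the homotopies preserve the fibres, $k$ is a homeomorphism. Since they are equivariant and the deck actions are free, $\Gamma\to\Gamma'$ is an isomorphism. {\it From now on we identify $T'$ with $T$ and $\Gamma'$ with $\Gamma$.} By cocompactness the maps and the homotopies are proper, and each $h_\theta$ has degree one.

We may assume that all fibrewise derivatives of the maps and homotopies are continuous in $\theta$. Indeed, $h$ descends to a map $V\to M'$. Embed $M'$ in a Euclidean space, approximate uniformly by a map with this regularity, and retract onto $M'$. Nearby maps are joined by short geodesics, and this homotopy lifts equivariantly. Treat the inverse and the homotopies in the same way, correcting the ends of the homotopies by short geodesics.

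\section{A relative trace}\label{sec:trace}

\subsection{Local operators}

Consider a bounded $\Gamma$-equivariant operator on the scalar $L^2$-forms of $\tX$ and $\pa\tX$, of propagation at most $\ep$ for the distance in $\tX$. It is a finite sum $\sum P_\gamma\otimes\lambda(\gamma)$ on $\maH_0\otimes\ell^2(\Gamma)$, with $\lambda$ the regular representation. It thus induces the operator $\sum P_\gamma\otimes\gamma$ on $\maH_X$. Operators obtained in this way are called {\it $\ep$-local}.

\begin{definition}
$\maP$ is the set of operators $P$ on $\maH_X$ such that, for every $\ep>0$, there is an $\ep$-local operator $P_\ep$ with $P\equiv P_\ep$.
\end{definition}

\begin{lemma}\label{TR}
$\maP$ is a $*$-algebra containing $\maI$. For small $\ep$, the number
$$\TR(P):=\Tr(P-P_\ep)$$
depends only on $P$. The functional $\TR$ is a trace on $\maP$. It equals $\Tr$ on $\maI$ and vanishes on endomorphisms of the exterior bundle of $X$.
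\end{lemma}

\begin{proof}
Choose $\ep_0>0$ and a finite Borel partition of $X$ into sets $O$, each having a lift at distance greater than $\ep_0$ from its other translates. If $Q$ is $\ep_0$-local, then $1_OQ1_O=Q_O\otimes1$ in the trivialization given by this lift. If moreover $Q\in\maI$, both traces of $Q$ equal $\sum_O\tr Q_O$, so $\Tr Q=0$. Hence $\TR$ is well defined and extends $\Tr$.

A product of two $\ep$-local operators is $2\ep$-local, so $\maP$ is a $*$-algebra. The identity
$$[P,Q]-[P_\ep,Q_\ep]=[P,Q-Q_\ep]+[P-P_\ep,Q_\ep]$$
gives $\TR[P,Q]=0$. Finally, a bundle endomorphism is $\ep$-local for every $\ep$.
\end{proof}

\subsection{Functional calculus}

Let $D=d+d^*$ on $X$, with coefficients in $\maV$. If $\pa X\neq\emptyset$ we impose absolute boundary conditions, which amounts to restricting to the reflection invariant forms on the double of $X$. We use two classical facts.
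\begin{itemize}
\item[(F1)] If $g$ is bounded and its Fourier transform is supported in $[-\ep,\ep]$, then $g(D)$ is $\ep$-local \cite{CGT}.
\item[(F2)] $(1+D^2)^{-l}\in\maI$ for $2l>\dim X$. Hence $g(D)\in\maI$ for every rapidly decreasing Borel function $g$, with trace norms at most a constant times $\sup(1+x^2)^l|g(x)|$.
\end{itemize}
Given $\ep$, choose an even smooth function $\kappa$ supported in $[-\ep,\ep]$ and equal to $1$ near $0$. Let $g$ be a symbol of order $r$, that is, $|g^{(j)}(x)|\le C_j(1+|x|)^{r-j}$. Write
\begin{equation}\label{split}
g=g^\loc+g^\infty,\qquad \widehat{g^\loc}=\kappa\,\widehat g .
\end{equation}
Integration by parts shows that $g^\infty$ is a Schwartz function, with seminorms bounded in terms of $r$, $\kappa$ and the $C_j$. So $g(D)\in\maP$ when $r=0$. The function $\sgn$, with $\sgn0=0$, differs from such a symbol by a bounded function of compact support. Thus $\sgn D\in\maP$.

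\begin{proposition}\label{rhoTR}
For $Y$ as in \eqref{rho}, we have $\sgn b\in\maP$ and $\rho(Y)=\TR(\sgn b)$.
\end{proposition}

\begin{proof}
Let $\pi$ be the projection onto forms of degree $m-1$. For odd $g$ we have $g(b)=\pi*g(D)\,\pi$, so $\sgn b\in\maP$. Put $g_s(x)=\frac2{\sqrt\pi}\int_0^{sx}e^{-y^2}dy$. Then
$$\frac2{\sqrt\pi}\int_s^\infty xe^{-t^2x^2}dt=\sgn x-g_s(x).$$
For each $x$ the integrand has constant sign, and the right side is rapidly decreasing. By (F2) and Fubini's theorem, the expression under the limit in \eqref{rho} is $\TR(\sgn b)-\TR(g_s(b))$.

Away from $0$, the Fourier transform of $g_s$ is a constant times $\xi^{-1}e^{-\xi^2/4s^2}$. Hence $g_s^\infty\to0$ in the Schwartz space as $s\downarrow0$. By (F1) and (F2), $\TR(g_s(b))=\Tr(\pi*g_s^\infty(D)\pi)\to0$.
\end{proof}

\subsection{The law of inertia}

\begin{lemma}\label{inertia}
Let $a,a'$ be bounded self-adjoint operators whose signs $K=\sgn a$ and $F=\sgn a'$ belong to $\maP$. Suppose that $u\in\maP$ satisfies
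\begin{enumerate}
\item $u^*au=a'$;
\item $u^*u\equiv F^2$ and $Ku\equiv uF$;
\item the range of $K^2uF^2$ is dense in the range of $K^2$.
\end{enumerate}
Then $\TR K=\TR F$.
\end{lemma}

\begin{proof}
Let $K_\pm=(K^2\pm K)/2$ and $F_\pm=(F^2\pm F)/2$. Put $v_\pm=K_\pm uF_\pm$ and $v=K^2uF^2$. If $x=F_+x$ and $v_+x=0$, then $(a'x,x)=(aux,ux)\le0$, so $x=0$. Thus $v_+$ has support projection $F_+$. Likewise $v_-$ has support $F_-$. Since $v^*av=a'$, the support of $v$ is $F^2$. By (2),
$$v_\pm\equiv uF_\pm,\qquad v\equiv v_++v_-,\qquad v_\pm^*v_\pm\equiv F_\pm,\qquad v^*v\equiv F^2 .$$
If an operator $y$ has support $P$ and $y^*y\equiv P$, then $|y|-P=(y^*y-P)(1+|y|)^{-1}\in\maI$. So $y$ is congruent modulo $\maI$ to the partial isometry in its polar decomposition.

Let $U_\pm$ and $U$ be these partial isometries for $v_\pm$ and $v$, and put $U'=U_++U_-$. Then $U_\pm\in\maP$, $U\equiv U'$, and
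$$U_\pm^*U_\pm=F_\pm,\qquad U_\pm U_\pm^*\le K_\pm,\qquad U^*U=U'^*U'=F^2,\qquad UU^*=K^2,$$
the last equality by (3). The projection
$$K^2-U'U'^*=(U-U')U^*+U'(U-U')^*$$
lies in $\maI$. By cyclicity, each of its two traces equals that of $U^*U-U'^*U'=0$. It is therefore zero, which means $U_\pm U_\pm^*=K_\pm$. As $\TR$ is a trace, $\TR K_\pm=\TR F_\pm$.
\end{proof}

\section{Poincar\'e complexes over the crossed product}\label{sec:alg}

\subsection{The de Rham complex}\label{sub:deRham}

For a manifold $X$ over $\Gamma$, let $\Omega(X)$ be the complex of compactly supported fibrewise forms on $\tX\times T$ whose fibrewise derivatives are all continuous. Let $\Omega(X,\pa X)$ be the kernel of the restriction to $\Omega(\pa X)$. These are complexes of right $R$-modules: $C(T)$ acts by multiplication and $\Gamma$ by pull-back. The $R$-valued pairing
$$\langle\alpha,\beta\rangle=\sum_{\gamma}\Big(\theta\mapsto\int_{\tX\times\{\theta\}}\bar\alpha\wedge(\gamma^{-1})^*\beta\Big)\gamma$$
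is sesquilinear. For $\alpha,\beta$ of degrees $p,q$ it satisfies
\begin{equation}\label{stokes}
\langle\beta,\alpha\rangle^*=(-1)^{pq}\langle\alpha,\beta\rangle,\qquad
\langle d\alpha,\beta\rangle+(-1)^p\langle\alpha,d\beta\rangle=\langle\alpha|_{\pa X},\beta|_{\pa X}\rangle .
\end{equation}

Call a complex of $R$-modules {\it finite} if it is homotopy equivalent to a bounded complex of finitely generated free modules. Write $\Omega^\vee$ for the dual complex $\mathrm{Hom}_R(\Omega,R)$, suitably regraded.

Triangulate $X$. Let $C^\bullet(X)$ and $C^\bullet(X,\pa X)$ be the finitely supported simplicial cochains on $\tX$; they are finitely generated free $\CC\Gamma$-complexes. The de Rham theorem says that the Whitney map, built from a smooth partition of unity, is a homotopy equivalence from these complexes to the corresponding compactly supported forms. The inverse and the homotopies can be taken equivariant and continuous \cite{Weil}. They therefore remain valid with a parameter $\theta\in T$, or with coefficients in $\maV$. In particular $\Omega(X)\simeq C^\bullet(X)\otimes_{\CC\Gamma}R$ is finite, and so is $\Omega(X,\pa X)$. The pairing corresponds up to homotopy to the cup product. By Poincar\'e--Lefschetz duality it induces a homotopy equivalence $\Omega(X,\pa X)\to\Omega(X)^\vee$.

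\begin{lemma}\label{pullback}
A special homotopy equivalence induces a homotopy equivalence of $R$-complexes $h^*:\Omega(M')\to\Omega(M)$ which preserves the pairing.
\end{lemma}

\begin{proof}
The map $h$ is proper, equivariant and covers the identity of $T$, so $h^*$ is defined and $R$-linear. For the same reasons, integration along the homotopies gives $R$-linear chain homotopies. The pairing is preserved because each $h_\theta$ has degree one.
\end{proof}

\subsection{Signatures}

Let $\maU$ be the algebra of operators affiliated with $N$. Linear algebra over $\maU$ works as over $\CC$; see \cite[Chapter 8]{Lueck} and \cite[Section 5]{COT}. Kernels, images and cokernels of maps between finitely generated projective modules are again such modules. The trace $\tau_\reg+\tau_\av$ gives them a faithful additive dimension. A hermitian form on such a module is given by a self-adjoint matrix $G$. Its {\it signature} $\tau(\sgn G)$ depends only on the form, and does not change on dividing by a submodule of the radical. Splitting off a hyperbolic summand gives the usual rule:
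\begin{equation}\label{reduce}
\text{if $\maQ$ is nonsingular and $\maQ_0^\perp\subset\maQ_0\subset\maQ$, then $\maQ_0$ and $\maQ$ have equal signatures.}
\end{equation}
Here $\maQ_0$ is finitely generated. For a finite complex $\Omega$ we write $H^p(\Omega;\maU)=H^p(\Omega\otimes_R\maU)$.

\begin{definition}
Let $W$ be a manifold over $\Gamma$ of dimension $2m$, with $m$ even. Its {\it signature defect} $\sign_\tau W$ is the signature of the pairing on $H^m(\Omega(W,\pa W);\maU)$.
\end{definition}

\begin{lemma}\label{mish}
Let $\Omega$ be a finite complex with a pairing of total degree $2m$, $m$ even, which satisfies \eqref{stokes} with no boundary term. Suppose that $\Omega\to\Omega^\vee$ is a homotopy equivalence. Then the signature of $H^m(\Omega;\maU)$ belongs to $\tau(K_0(A))$.
\end{lemma}

\begin{proof}
Replace $\Omega$ by a bounded complex $(C,d)$ of finitely generated free modules, and extend scalars to $A$. Multiply the pairing on $C^p\times C^{2m-p}$ by $(-1)^{p(p-1)/2+m/2}$, a sign which is $1$ for $p=m$. By \eqref{stokes}, the new pairing is given by a self-adjoint matrix $S$ with $Sd+d^*S=0$.

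The mapping cone of $S$ has differential $\delta=\left(\begin{smallmatrix}d&0\\S&d^*\end{smallmatrix}\right)$ and is contractible. So $\delta+\delta^*$ is invertible, as one sees in a faithful Hilbert space representation of $A$. Its restriction to the diagonal of $C\oplus C$ is $G=d+d^*+S$, which is therefore invertible too (compare \cite[Lemma 3.5]{HR1}). Thus the positive and negative spectral projections of $G$ are matrices over $A$, and $\tau(\sgn G)\in\tau(K_0(A))$.

Now extend scalars to $\maU$. On $\ker d$ the forms $G$ and $S$ coincide, and $\im d$ is orthogonal to $\ker d$. Since $G$ is nonsingular, counting dimensions shows that $\im d$ is the whole $G$-orthogonal of $\ker d$. By \eqref{reduce}, $\tau(\sgn G)$ is the signature of $S$ on $\ker d/\im d$. The degrees other than $m$ form a hyperbolic summand and contribute nothing.
\end{proof}

\subsection{Lagrangians}

\begin{definition}
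Let $Y$ be a closed manifold over $\Gamma$. A {\it split Lagrangian} of $Y$ is a finite complex $\Lambda$ which is a direct summand of the complex $\Omega(Y)$, on which the pairing vanishes, and for which $\Lambda\to(\Omega(Y)/\Lambda)^\vee$ is a homotopy equivalence.
\end{definition}

Split Lagrangians can be added over disjoint unions. We need two examples.

\begin{lemma}\label{examples}
The following manifolds have a split Lagrangian:
\begin{enumerate}
\item $M\sqcup-M'$, if there is a special homotopy equivalence $V\to V'$;
\item $Z\times S$, if $Z$ is a closed manifold over $\Gamma$ and $S$ is a closed oriented manifold of dimension $4l$ and signature zero. The covering is $\tilde Z\times S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\Lambda=\{(h^*\beta,\beta):\beta\in\Omega(M')\}$, with complement $\Omega(M)$. By Lemma \ref{pullback} it is isotropic. The map $\Lambda\to\Omega(M)^\vee$ is $h^*$ followed by Poincar\'e duality.

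(2) Let $H$ be the space of harmonic forms on $S$. Let $L$ be the sum of the $H^p$ with $p<2l$ and an isotropic subspace of half dimension in $H^{2l}$. Then $L$ is its own annihilator in $H$. The inclusion $\Omega(Z)\otimes H\to\Omega(Z\times S)$ is a homotopy equivalence, and harmonic projection along $S$ is a chain map left inverse to it. On its image the pairing is, up to signs, the product of the pairings. Hence $\Lambda=\Omega(Z)\otimes L$ is an isotropic direct summand with quotient homotopy equivalent to $\Omega(Z)\otimes H/L$. The last condition follows from $L\cong(H/L)^*$ and Poincar\'e duality on $Z$.
\end{proof}

\begin{proposition}\label{gluing}
Let $W$ be a manifold over $\Gamma$ of dimension $2m$, with $m$ even. If $\pa W$ has a split Lagrangian, then $\sign_\tau W\in\tau(K_0(A))$.
\end{proposition}

\begin{proof}
Let $\Omega_\Lambda=\{\omega\in\Omega(W):\omega|_{\pa W}\in\Lambda\}$. There are exact sequences
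\begin{gather}
0\to\Omega(W,\pa W)\to\Omega_\Lambda\to\Lambda\to0,\label{seq1}\\
0\to\Omega_\Lambda\to\Omega(W)\to\Omega(\pa W)/\Lambda\to0.\label{seq2}
\end{gather}
They split in each degree, by extending forms over a collar. In particular $\Omega_\Lambda$ is finite.

For $\alpha\in\Omega_\Lambda$, the boundary term in \eqref{stokes} depends only on the class of $\beta|_{\pa W}$ modulo $\Lambda$. So it vanishes for $\beta\in\Omega_\Lambda$. Moreover, \eqref{stokes} shows that the maps
$$\Omega(W,\pa W)\to\Omega(W)^\vee,\qquad\Omega_\Lambda\to\Omega_\Lambda^\vee,\qquad\Lambda\to(\Omega(\pa W)/\Lambda)^\vee$$
carry the long exact sequence of \eqref{seq1} to that of the dual of \eqref{seq2}, up to signs. The outer maps are homotopy equivalences. By the five lemma the middle map is a quasi-isomorphism of finite complexes, hence a homotopy equivalence. By Lemma \ref{mish}, the signature of the nonsingular form $\maQ=H^m(\Omega_\Lambda;\maU)$ lies in $\tau(K_0(A))$.

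Let $\maQ_0$ be the image of $H^m(\Omega(W,\pa W);\maU)$ in $\maQ$. The map onto $\maQ_0$ preserves the pairing, so $\maQ_0$ has signature $\sign_\tau W$. If $y\in\maQ_0^\perp$, then $y$ maps to zero in $H^m(\Omega(W);\maU)$ by Lefschetz duality. It then maps to zero in $H^m(\Omega(\pa W);\maU)$, and so in the direct summand $H^m(\Lambda;\maU)$. By \eqref{seq1}, $y\in\maQ_0$. Now apply \eqref{reduce}.
\end{proof}

\section{The rho invariant of a boundary}\label{sec:defect}

In this section $W$ is a Riemannian manifold over $\Gamma$ of dimension $2m$, with $m$ even, and $Y=\pa W$. Forms have coefficients in $\maV$.

\begin{theorem}\label{defect}
$\rho(\pa W)=-\sign_\tau W$.
\end{theorem}

The Hodge star is a self-adjoint involution $J$ of $L^2\Omega^m(W;\maV)$, and $(\xi,J\xi')=\int_W\xi\wedge\xi'$, where the wedge product includes the hermitian product of $\maV$. Let $B$ be the projection onto the closure of $d\Omega^{m-1}(W;\maV)$, with no boundary condition. It belongs to $\maP$, being the product of the blocks of $\sgn D$ from degree $m$ to degree $m-1$ and back. The operator
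$$a=BJB$$
represents the wedge pairing on exact forms. We compute $\TR(\sgn a)$ in two ways. Theorem \ref{defect} is the combination of Propositions \ref{inside} and \ref{outside}.

\subsection{Computation in the interior}

\begin{proposition}\label{inside}
$\sgn a\equiv a$, and $\TR(\sgn a)=-\sign_\tau W$.
\end{proposition}

\begin{proof}
Let $B^\perp$ be the projection complementary to $B$ in degree $m$. Put $c=B^\perp JB^\perp$ and $r=B^\perp JB$. We first show that $c$ is supported under a projection in $\maI$, and that
\begin{equation}\label{signc}
\Tr(\sgn c)=\sign_\tau W .
\end{equation}
Let $d_0$ be the closure of $d$ on the smooth forms whose pull-back to $Y$ vanishes. The adjoint of $d$ is $\pm*d_0*$, so $JB^\perp J$ is the projection onto $\ker d_0$. Hence $JcJ$ is the compression of $J$ to $\ker d_0$. This space is the orthogonal sum of $\overline{\im d_0}$ and the relative harmonic forms. By Stokes' theorem the first summand lies in the radical of the wedge pairing on $\ker d_0$. Thus $JcJ=\Pi J\Pi$, where $\Pi$ projects onto the relative harmonic $m$-forms. By (F2), $\Pi\in\maI$.

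Apply the Whitney map and then $\Pi$ to the cocycles in $C^m(W,\pa W)\otimes_{\CC\Gamma}L^2(N)$. This map is bounded and preserves the pairing. It is onto the range of $\Pi$ by the de Rham theorem, since harmonic forms are smooth. Hence $\Pi J\Pi$ has the same signature as the pairing on cocycles. The cocycles over $L^2(N)$ and over $\maU$ are the ranges of the same projection matrix over $N$, and their pairings are given by the same matrix. This proves \eqref{signc}.

We now use the standard identities for a pair of subspaces \cite{Hal}. From $J^2=1$ we get
$$r^*r=B-a^2,\qquad rr^*=B^\perp-c^2,\qquad ra=-cr .$$
Write $\sgn x-x=(1-x^2)g(x)$, with the odd function $g(x)=\sgn(x)/(1+|x|)$. Then $r\,g(a)=-g(c)\,r$, and so
$$\sgn a-a=-r^*g(c)\,r,\qquad\sgn c-c=g(c)\,rr^* .$$
Since $g(c)\in\maI$, these two operators lie in $\maI$ and have opposite traces. Therefore
$$\TR(\sgn a)+\Tr(\sgn c)=\TR(a+c)=\TR(JB+JB^\perp)=\TR J=0,$$
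by Lemma \ref{TR}. Together with \eqref{signc}, this completes the proof.
\end{proof}

\subsection{Computation on the collar}

\begin{proposition}\label{outside}
$\TR(\sgn a)=\rho(Y)$.
\end{proposition}

\begin{proof}
Put $K=\sgn a$ and $F=\sgn b$. Let $[0,\ell]\times Y$ be a product collar, with $t$ the distance to $Y$. Choose a smooth function $\psi(t)$ equal to $1$ near $0$ and to $0$ near $\ell$. Let $w(x)=\min(1,|x|^{-1/2})$. For an $(m-1)$-form $\beta$ on $Y$ define
$$\alpha_\beta(t)=\psi(t)\,e^{-t|b|}\,w(b)F^2\beta,\qquad u\beta=d\alpha_\beta,\qquad(p\beta)(t)=|b|\,\alpha_\beta(t).$$
The form $\alpha_\beta$ is smooth if $\beta$ is. We check the hypotheses of Lemma \ref{inertia} for $u$ and $a'=b\,w(b)^2$, whose sign is $F$. Proposition \ref{rhoTR} then gives the result.

From now on $D$ denotes $d+d^*$ on $Y$. On the range of $F^2$ we have $|b|=|D|$. For a family of functions $g_t$, the operator $\beta\mapsto(t\mapsto g_t(D)\beta)$ has modulus $(\int_0^\ell|g_t|^2dt)^{1/2}(D)$. By (F2), it lies in $\maI$ if the $g_t$ decrease rapidly, uniformly in $t$.

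\smallskip
{\it Hypothesis (2).} We have $u\beta=*_Yb\,\alpha_\beta+dt\wedge\pa_t\alpha_\beta$. The term containing $\psi'$ is supported away from $t=0$, so it lies in $\maI$. Also
$$2p^*p=2b^2w(b)^2\int_0^\ell\psi(t)^2e^{-2t|b|}dt\equiv F^2 .$$
Thus $p$ and $u$ are bounded, and
\begin{equation}\label{uform}
u\equiv *_Y\,pF-dt\wedge p,\qquad u^*u\equiv F^2 .
\end{equation}
With the boundary orientation of $Y$, the operator $J$ exchanges $*_Y\xi$ and $-dt\wedge\xi$. Hence $Ju\equiv uF$. Since $Bu=u$ and $K\equiv a$, we obtain $Ku\equiv BJu\equiv uF$.

\smallskip
{\it The operator $u$ belongs to $\maP$.} By \eqref{uform} it suffices to treat $p$. Let $\chi$ be smooth and even, zero near $0$ and equal to $1$ outside $[-1,1]$. The functions $g_t(x)=\chi(x)|x|^{1/2}e^{-t|x|}$ are symbols of order $1/2$, uniformly in $t\in[0,\ell]$. Modulo $\maI$, the operator $p$ is $F^2$ followed by $\beta\mapsto\psi(t)g_t(D)\beta$.

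Fix $\ep>0$. The part $t>\ep$ of this last operator lies in $\maI$. For $t\le\ep$ decompose $g_t$ as in \eqref{split}. The part given by $g_t^\infty$ lies in $\maI$. The part given by $g_t^\loc$ is bounded, because $\int_0^\ell|g_t^\loc(x)|^2dt$ is bounded in $x$. It is $2\ep$-local by finite propagation speed.

\smallskip
{\it Hypothesis (1).} For smooth $(m-1)$-forms $\alpha,\alpha'$ on $W$, Stokes' theorem gives
\begin{equation}\label{link}
(d\alpha,a\,d\alpha')=\int_Wd\alpha\wedge d\alpha'=\int_Y\alpha\wedge d\alpha'=(\alpha|_Y,\,b\,\alpha'|_Y).
\end{equation}
Since $\alpha_\beta|_Y=w(b)F^2\beta$, this yields $u^*au=a'$.

\smallskip
{\it Hypothesis (3).} Given a smooth $\alpha$, put $\beta=w(b)^{-1}F^2(\alpha|_Y)$. This form is smooth, and $\alpha-\alpha_\beta$ restricts on $Y$ to an element of $\ker b$. By \eqref{link}, $d\alpha-u\beta\in\ker a$. So $K^2d\alpha=K^2uF^2\beta$. These forms are dense in the range of $K^2$, because $K^2\le B$.
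\end{proof}

\section{Homotopy invariance of the foliated rho invariant}\label{sec:main}

\subsection{The Baum--Connes map}

We use the same geometric description as \cite{BP}. A cycle for $K_j^\geo(T\rtimes\Gamma)$ is a pair $(X,E)$. Here $X$ is a proper cocompact spin$^c$ $\Gamma$-manifold without boundary, of dimension $j$ modulo $2$, and $E$ is an equivariant vector bundle on $X\times T$. We may take $E$ smooth along $X$. The relations are direct sum, bordism and bundle modification. The map
$$\mu_\rtimes:K_j^\geo(T\rtimes\Gamma)\to K_j(A)$$
sends a cycle to the index class of the equivariant family of Dirac operators on $X$ twisted by $E_\theta=E|_{X\times\{\theta\}}$. By \cite{Raven}, it agrees with the maximal Baum--Connes map with coefficients in $C(T)$.

For each cycle we fix a smooth compactly supported function $\phi\ge0$ on $X$ with $\sum_\gamma\gamma^*\phi=1$.

\subsection{Statement of the theorem}

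\begin{theorem}[Benameur--Piazza]\label{main}
Let $V=\tM\times_\Gamma T$ and $V'=\tM'\times_{\Gamma'}T'$ be foliated bundles over closed oriented odd dimensional manifolds. Suppose given a special homotopy equivalence $V\to V'$, with induced homeomorphism $k:T\to T'$. Let $\nu'$ be an invariant probability measure on $T'$, and put $\nu=k^*\nu'$. Assume that all the groups $\Gamma(\theta)$ are torsion-free, as is the case when $\Gamma$ is, and that $\mu_\rtimes$ is bijective. Then
$$\rho^\nu(V,\maF)=\rho^{\nu'}(V',\maF').$$
\end{theorem}

\noindent{\bf Outline of the proof.} By Subsection \ref{sub:special} and Lemma \ref{base}, we may assume that $\Gamma=\Gamma'$, $T=T'$, $\nu=\nu'$ and $\dim M=4k-1$. We must show that $\rho(M)=\rho(M')$. There are three steps:
\begin{itemize}
\item surjectivity implies that $\tau$ vanishes on $K_0(A)$;
\item injectivity implies that a multiple of $M\sqcup-M'$, together with some products $Z\times S$ with $\sign S=0$, bounds a manifold $W$ over $\Gamma$;
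\item the products have rho invariant zero, while $\rho(\pa W)\in\tau(K_0(A))$ by Theorem \ref{defect} and Proposition \ref{gluing}.
\end{itemize}

\section{Details of the proof}\label{sec:proof}

\subsection{What surjectivity gives: equality of the traces}

\begin{proposition}\label{surj}
If the groups $\Gamma(\theta)$ are torsion-free and $\mu_\rtimes$ is surjective in degree $0$, then $\tau(K_0(A))=0$.
\end{proposition}

\begin{proof}
This is Atiyah's argument \cite{At}. Let $(X,E)$ be an even cycle, with an invariant metric on $X$. By properness and cocompactness there is $\ep>0$ such that $d(x,\gamma x)\le2\ep$ for some $x$ forces $\gamma$ to have finite order.

Choose an equivariant parametrix of the Dirac family supported within $\ep$ of the diagonal, with smoothing remainders $R_\pm$. Each of the two traces of the index class is the trace of $R_+^2$ minus the trace of $R_-^2$. For an equivariant smoothing family with kernels $k_\theta$, the difference of the two traces is
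$$-\int_T\int_X\phi(x)\sum_{1\ne\gamma\in\Gamma(\theta)}\tr\big(k_\theta(x,\gamma x)\gamma\big)\,dx\,d\nu(\theta).$$
Every $\gamma$ in this sum has infinite order, so every term vanishes for $R_\pm^2$. Thus $\tau$ vanishes on the image of $\mu_\rtimes$.
\end{proof}

\subsection{What injectivity gives: a bordism of the bases}

For a closed manifold $Y$ over $\Gamma$ with classifying map $\varphi:Y\to B\Gamma$, let
$$\maL(Y)=\varphi_*\big(L(Y)\cap[Y]\big)\in H_*(B\Gamma;\QQ),$$
where $L$ is the Hirzebruch class. The signature operator defines a class $\sigma(Y)$ in the Baum--Douglas group $K_*(B\Gamma)$ \cite{BHS}. The homogeneous components of $\ch\sigma(Y)$ are those of $\maL(Y)$, multiplied by powers of $2$ that depend only on the degree and on $\dim Y$.

We quote the following theorem of Mishchenko, Kasparov and Kaminker--Miller \cite{KM}; see also \cite{HR1}. It holds for any unital $C^*$-algebra $A$ with a homomorphism $\Gamma\to U(A)$. The odd dimensional case follows from the even one by taking the product with a circle.

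\begin{theorem}\label{KM}
Let $Y,Y'$ be closed $n$-manifolds over $\Gamma$. Suppose that there is a homotopy equivalence $C^\bullet(Y')\otimes_{\CC\Gamma}A\to C^\bullet(Y)\otimes_{\CC\Gamma}A$ compatible, up to homotopy, with Poincar\'e duality. Then the signature operators twisted by the flat bundles $\tilde Y\times_\Gamma A$ and $\tilde Y'\times_\Gamma A$ have the same index in $K_n(A)\otimes\QQ$.
\end{theorem}

\begin{proposition}\label{higher}
If $\mu_\rtimes$ is injective in degree $1$, then $\maL(M)=\maL(M')$.
\end{proposition}

\begin{proof}
Define $\iota:K_1(B\Gamma)\to K_1^\geo(T\rtimes\Gamma)$ by lifting a cycle to its $\Gamma$-covering and taking the bundle constant in $\theta$. Then $\mu_\rtimes\circ\iota$ is the index with coefficients in the flat $A$-bundle. By Lemma \ref{pullback} and Theorem \ref{KM}, it sends $\sigma(M)-\sigma(M')$ to a torsion class. Hence $\iota(\sigma(M)-\sigma(M'))$ is torsion.

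We now use the measure to eliminate $T$. Fix $c\in H^*(B\Gamma;\RR)$, and let $(X,E)$ be a cycle. Since the action is proper, the invariant forms on $X$ compute the real cohomology of $E\Gamma\times_\Gamma X$. So $c$ defines a closed invariant form $c_X$, unique up to the differential of an invariant form. Choose an equivariant family of connections on the bundles $E_\theta$, continuous in $\theta$. The form
$$\ch_\nu(E)=\int_T\ch(E_\theta)\,d\nu(\theta)$$
is closed, and it is invariant because $\nu$ is. Changing the connections changes it by the differential of an invariant form. Put
$$I_c(X,E)=\int_X\phi\,\Td(X)\wedge\ch_\nu(E)\wedge c_X .$$
This number is additive, and it is a bordism invariant by Stokes' theorem. A bundle modification replaces $E$ by $\pi^*E\otimes E'$ on a sphere bundle $\pi:\hat X\to X$. Here $E'$ is independent of $\theta$, and $\pi_*(\Td(\hat X)\ch E')=\Td(X)$ in invariant cohomology. So modification does not change $I_c$ either.

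Thus $I_c$ is a real valued homomorphism on $K_1^\geo(T\rtimes\Gamma)$. As $\nu(T)=1$, we have $I_c(\iota x)=\langle c,\ch x\rangle$. It follows that $\ch\sigma(M)$ and $\ch\sigma(M')$ have the same pairing with every $c$, and so are equal.
\end{proof}

\begin{proposition}\label{bordism}
If $\maL(M)=\maL(M')$, there are an integer $q\ge1$ and a manifold $W$ over $\Gamma$ with
$$\pa W=q\,(M\sqcup-M')\ \sqcup\ \bigsqcup_j(Z_j\times S_j),$$
where the finitely many products $Z_j\times S_j$ are as in Lemma \ref{examples}(2).
\end{proposition}

\begin{proof}
By Thom's theorem there are closed manifolds $Z_j$ over $\Gamma$ whose fundamental classes form a basis of $H_*(B\Gamma;\QQ)$. They form a basis of $\Omega^{SO}_*(B\Gamma)\otimes\QQ$ as a module over $\Omega^{SO}_*\otimes\QQ$, and this ring is concentrated in degrees divisible by $4$ \cite{CF}. Clearing denominators and torsion, we obtain a finite relation
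$$q([M]-[M'])+\sum_j[Z_j\times S_j]=0\quad\text{in }\Omega^{SO}_{4k-1}(B\Gamma),$$
with $\dim S_j$ divisible by $4$. Applying the bordism invariant $\maL$ gives $\sum_j\sign(S_j)\,\maL(Z_j)=0$. The classes $\maL(Z_j)$ are linearly independent, since their top degree terms form a basis. Hence every $S_j$ has signature zero.
\end{proof}

\subsection{End of the proof}

\begin{lemma}\label{product}
Let $Z\times S$ be as in Lemma \ref{examples}(2), of dimension $4k-1$ and with a product metric. Then $\rho(Z\times S)=0$.
\end{lemma}

\begin{proof}
Decompose forms by bidegree, which the heat operator preserves, and write $d=d_Z+d_S$. The operator $*d_S$ preserves no bidegree, since $\dim Z$ is odd. The operator $*d_Z$ preserves only the bidegree $(\frac12(\dim Z-1),\frac12\dim S)$. Hence, up to sign,
$$\Tr\big(b\,e^{-t^2\Delta}\big)=\Tr\big(b_Z\,e^{-t^2\Delta_Z}\big)\cdot\tr\big(*_S\,e^{-t^2\Delta_S}\big),$$
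where the last trace is taken on forms of middle degree on $S$. That trace equals $\sign S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{higher} and \ref{bordism} provide $q$ and $W$. Extend the metrics of $M$ and $M'$, and product metrics on the $Z_j\times S_j$, to a metric on $W$. By Lemma \ref{product} and Theorem \ref{defect},
$$q\big(\rho(M)-\rho(M')\big)=\rho(\pa W)=-\sign_\tau W .$$
By Lemma \ref{examples}, $\pa W$ has a split Lagrangian. So the right side lies in $\tau(K_0(A))$ by Proposition \ref{gluing}, and this group is zero by Proposition \ref{surj}. Thus $\rho(M)=\rho(M')$.
\end{proof}

\begin{remark}
The proof uses only rational injectivity of $\mu_\rtimes$ in degree $1$ and rational surjectivity in degree $0$. It also gives a statement with no assumption on $\Gamma$: if $M$ and $M'$ have the same higher signatures, then a positive integer multiple of $\rho^\nu(V,\maF)-\rho^{\nu'}(V',\maF')$ lies in $(\tau_\reg-\tau_\av)(K_0(A))$.
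\end{remark}

\end{document}
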